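\documentclass[leqno,centertags]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A Tsfasman--Vl\u{a}du\c{t}--Zink bound for all higher weights]
{A Tsfasman--Vl\u{a}du\c{t}--Zink Bound\\ for All Generalized Hamming Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tsfasman--Vl\u{a}du\c{t}--Zink Theorem is extended from the minimum distance
to the whole of Wei's weight hierarchy.
For each square prime power~$q$, each rate~$R$, and each~$r$,
there are long linear codes over~$\F_q$
whose $r$th relative weight is at least $1-R-O(1/(r\sqrt{q}))$,
where the implied constant is absolute.
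The corresponding loss in the Gilbert--Varshamov bound has order $1/(r\log q)$,
and that bound is thereby exceeded for every~$r$ whenever $q\geq 961$.
The results follow from two theorems for arbitrary curves over finite fields,
one of which bounds all weights of a code and of its dual
by a single inequality of Brill--Noether type.
Consequences are given for wiretap channels, erasure channels, and matrices.
\end{abstract}

\maketitle


\section{Introduction}
The generalized Hamming weights $d_1<\cdots<d_k$ of a linear $[n,k]$ code
owe their prominence to Wei~\cite{wei91},
who showed that they describe exactly how the code performs
on the wiretap channel of Ozarow and Wyner~\cite{OzWy84}.
Wei also proved a Duality Theorem and the Singleton bound $d_r\leq n-k+r$.
Both results are combinatorial, and they hold for matroids and demi-matroids~\cite{BHJMS}.
How nearly the Singleton bound can be attained depends on the field, however,
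and this is the basic asymptotic problem of the subject
(see \cite{AsBaLi99,CoLiZe94,guruswami03,HeKlLeYt95,TsVl95}).

Call a pair $(R,\delta)$ {\em $r$-achievable} over $\F_q$
if there are linear $[n,k]$ codes over $\F_q$
with $n\to\infty$, $k/n\to R$, and $\liminf d_r/n\geq\delta$.
Two kinds of construction are known.
Random codes achieve the Gilbert--Varshamov bound (see~\cite{TsVl95})
\begin{equation}
\label{equ:GV}\tag{GV}
R=1-\delta-\frac{H(\delta)+\delta\ln(1-q^{-r})}{r\ln q}\,,
\qquad 0<\delta<1-q^{-r}\,,
\end{equation}
where $H(\delta):=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$.
When $q$ is a square, algebraic-geometry codes achieve
the bound of Tsfasman, Vl\u{a}du\c{t}, and Zink~\cite{TsVlZi82},
\begin{equation}
\label{equ:TVZ}\tag{TVZ}
R=1-\delta-\frac{1}{\sqrt{q}-1}\,,
\end{equation}
which famously exceeds (\ref{equ:GV}) on an interval when $r=1$ and $q\geq 49$.
For $r\geq 2$, the bound (\ref{equ:TVZ}) can be sharpened
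by means of the gonality sequence of the curve or the Griesmer bound
\cite{DiJiXi14,munuera94,TsVl95,YaKuSt94},
but the resulting loss does not tend to zero as $r$ grows.
Thus, as far as I am aware,
(\ref{equ:GV}) has remained the best bound for fixed $q$ and~$\delta$ once $r$ is large.

It is shown here that the two advantages can be multiplied:
for every square~$q$ and every~$r$, the rate
\begin{equation}
\label{equ:new}\tag{$*$}
R=1-\delta-\frac{3+2\log_q(1+q^{-1/2})}{r\,(\sqrt{q}-1)}
\end{equation}
is achievable whenever it is positive.
If $q\geq 961$, then (\ref{equ:new}) exceeds (\ref{equ:GV}) for all~$r$,
on an interval of values $\delta$ that does not depend on~$r$.
The loss is reduced by a factor of order $\sqrt{q}/\log q$.

The entropy term in (\ref{equ:GV}) pays for a union bound over all sets of coordinates.
The codes below are cut out of an algebraic-geometry code
by random linear conditions on $2g$ Laurent coefficients at one point of a curve of genus~$g$.
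These conditions see a set of coordinates only through its class in a generalized Jacobian,
so the union bound runs over about $q^{3g}$ classes rather than over $2^n$ sets.
The ingredients have precedents.
Divisor classes were counted in order to improve the minimum distance
by Vl\u{a}du\c{t}~\cite{vladut87} and Xing~\cite{xing01};
generalized Jacobians were applied to sphere packings by Rosenbloom and Tsfasman~\cite{RoTs90};
and subcodes defined through local expansions were used for list decoding
by Guruswami and Xing~\cite{GuXi22}.

Section~\ref{sec:main} contains the construction and the two main theorems,
which hold for every curve of positive genus with enough rational points.
The bound (\ref{equ:new}) and other consequences are derived in Section~\ref{sec:consequences}.
The asymptotic problem is not closed by these results.
Nothing is gained for small fields or for prime fields,
and the true order of the loss as $r\to\infty$
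is only placed between $e^{-O(\sqrt{r})}$ and $O(1/r)$.

Only standard facts on curves are needed; they may be found in~\cite{stichtenoth09}.

\section{Brill--Noether-type theorems for linear codes}
\label{sec:main}

Set $E:=\{1,\ldots,n\}$, and let $C$ be a linear $[n,k]$ code over~$\F_q$, where $1\leq k<n$.
For $r=1,\ldots,k$, the weight $d_r$ is the least size of the support of an $r$-dimensional subcode of~$C$.
The weights of $C^\perp$ are denoted by $d^\perp_r$.
For $T\subseteq E$, let $C(T)$ be the subcode of words supported in~$T$,
and let $\rho(T)$ be the rank of the columns indexed by $T$ in a generator matrix of~$C$.
Then
\begin{equation}
\label{equ:dims}
\dim C(E-T)=k-\rho(T)\quad\textrm{and}\quad\dim C^\perp(T)=|T|-\rho(T)\,.
\end{equation}
Define the {\em Brill--Noether defect} of $C$ to be
\[
\beta(C):=\max_{T\subseteq E}\,\bigl(k-\rho(T)\bigr)\bigl(|T|-\rho(T)\bigr)\,.
\]
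In the language of~\cite{BHJMS},
the two factors are the two functions of the supplement of the demi-matroid of~$C$,
evaluated on complementary sets.
The defect is zero exactly for MDS codes,
and it controls both weight hierarchies.
\begin{lemma}
\label{lem:beta}
$\displaystyle\beta(C^\perp)=\beta(C)=\max_{1\leq r\leq k}r\,(n-k+r-d_r)$.
\end{lemma}
\begin{proof}
The first identity follows from (\ref{equ:dims}) on replacing $T$ by $E-T$.
If $k-\rho(T)=r\geq 1$, then $|T|\leq n-d_r$,
so $|T|-\rho(T)\leq n-k+r-d_r$.
Conversely, let $E-T$ be the support of an $r$-dimensional subcode, with $|E-T|=d_r$.
Then $k-\rho(T)\geq r$ and $|T|-\rho(T)\geq n-k+r-d_r$.
\end{proof}

Two facts from linear algebra will be used.
\begin{lemma}
\label{lem:completion}
For each $k\times n$ matrix $G$ over $\F_q$,
there is a $k\times n$ matrix of rank $k$ over $\F_q$
in which every set of columns has rank at least as large as in~$G$.
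\end{lemma}
\begin{proof}
Suppose that $G$ has rank less than~$k$.
Then some column is spanned by the others,
and some vector $\mathbf{w}\in\F_q^k$ lies outside the column space.
Adding $\mathbf{w}$ to that column increases the rank of the matrix.
No set of columns loses rank,
since a linear map that fixes the old column space and annihilates $\mathbf{w}$
takes the new columns to the old ones.
Repeat until the rank is~$k$.
\end{proof}

\begin{lemma}
\label{lem:random}
Let $V$ be a $v$-dimensional subspace of a finite vector space $J$ over~$\F_q$,
and let $\Lambda:J\to\F_q^b$ be a uniformly random linear map.
For each integer $y\geq 1$,
\[
\Pr\bigl[\dim(V\cap\ker\Lambda)\geq y\bigr]<4\,q^{-y(y+b-v)}\,.
\]
\end{lemma}
\begin{proof}
The number of $y$-dimensional subspaces of $V$ is at most
$q^{y(v-y)}\prod_{i\geq1}(1-q^{-i})^{-1}<4q^{y(v-y)}$,
and each of them lies in $\ker\Lambda$ with probability $q^{-yb}$.
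\end{proof}

For the rest of this section,
let $\mathcal{X}$ be a smooth, projective, absolutely irreducible curve over $\F_q$
of genus $g\geq 1$ with distinct rational points $P_0,P_1,\ldots,P_n$.
Let $h$ be its class number, so that there are $h$ divisor classes of each degree.
By Weil's Theorem,
\begin{equation}
\label{equ:weil}
h\leq(\sqrt{q}+1)^{2g}\,.
\end{equation}
For a divisor $D$ of degree~$e$, let $L(D)$ be its Riemann--Roch space.
The theorems of Riemann--Roch and Clifford give the following:
\begin{list}{}{\leftmargin=3em\labelwidth=2.5em\topsep=1.5mm\itemsep=1mm}
\item[(RR)] $\dim L(D)\geq e+1-g$, with equality if $e\geq 2g-1$, and $L(D)=0$ if $e<0$;
\item[(C)] $\dim L(D)\leq e/2+1$ if $0\leq e\leq 2g-1$.
\end{list}

Let $\mathcal{O}$ be the local ring of $\mathcal{X}$ at $P_0$, with local parameter~$u$,
and set $J:=\mathcal{O}/(u^{2g})$.
This ring has dimension $2g$ over~$\F_q$.
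Given an integer~$a$, define the linear map
\[
\pi:L(aP_0)\to J\,,\qquad \pi(f):=u^af \bmod u^{2g}\,.
\]
For each $T\subseteq E$, set
\[
P_T:=\sum_{i\in T}P_i\,,\qquad L_T:=L(aP_0-P_T)\,,\qquad V_T:=\pi(L_T)\,.
\]
Thus, $L_T$ consists of the functions in $L(aP_0)$ that vanish at $P_i$ for all $i\in T$, and
\begin{equation}
\label{equ:kernel}
L_T\cap\ker\pi=L\bigl((a-2g)P_0-P_T\bigr)\,.
\end{equation}
The key observation is that the number of spaces $V_T$ is bounded in terms of $q$ and $g$ alone.
\begin{lemma}
\label{lem:types}
For each~$t$, there are at most $hq^{2g-1}$ distinct spaces $V_T$ with $|T|=t$.
\end{lemma}
\begin{proof}
The divisors $P_T$ with $|T|=t$ lie in at most $h$ classes.
Fix $T$, and suppose that $P_{T'}-P_T$ is the divisor of a function~$\varphi$.
Then $L_{T'}=\varphi L_T$.
The function $\varphi$ has neither a zero nor a pole at~$P_0$,
so it may be scaled to satisfy $\varphi(P_0)=1$.
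Its image $\overline{\varphi}$ in $J$ then lies in $1+uJ$, and
\[
V_{T'}=\pi(\varphi L_T)=\overline{\varphi}\,V_T\,.
\]
Each class therefore contributes at most $|1+uJ|=q^{2g-1}$ spaces.
\end{proof}

The codes are now constructed.
Let $b\geq0$ be an integer, set
\[
a:=k+g+b-1\,,
\]
and let $\Lambda:J\to\F_q^b$ be a linear map.
For each $T\subseteq E$, define
\[
K_T:=\{\,f\in L_T \::\: \Lambda(\pi(f))=0\}\,.
\]
Note that
\begin{equation}
\label{equ:K}
\dim K_T=\dim(V_T\cap\ker\Lambda)+\dim(L_T\cap\ker\pi)\,.
\end{equation}
\begin{lemma}
\label{lem:code}
There is a linear $[n,k]$ code over $\F_q$
such that $\rho(T)\geq k-\dim K_T$ for all $T\subseteq E$.
\end{lemma}
\begin{proof}
By (RR), $\dim K_\emptyset\geq(a+1-g)-b=k$.
Choose independent functions $f_1,\ldots,f_k\in K_\emptyset$, and let $U$ be their span.
In the $k\times n$ matrix $\bigl(f_l(P_i)\bigr)$, the columns indexed by $T$ have rank
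$k-\dim(U\cap L_T)\geq k-\dim K_T$.
Apply Lemma~\ref{lem:completion}.
\end{proof}

The two theorems below are the main results.
The first concerns one prescribed weight.
The second treats all weights of a code and of its dual at once, at the cost of a factor of about~$2$.
\begin{theorem}
\label{thm:single}
For all $1\leq r\leq k<n$, there is a linear $[n,k]$ code over $\F_q$ with
\[
d_r\geq n-k+r-\frac{2g+1+\log_qh}{r}\,.
\]
\end{theorem}
\begin{theorem}
\label{thm:all}
Set $\Gamma:=4g+2\log_q(16gh)$.
For all $1\leq k<n$, there is a linear $[n,k]$ code $C$ over $\F_q$ with $\beta(C)\leq\Gamma$.
Hence, for all $r=1,\ldots,k$ and $s=1,\ldots,n-k$,
\[
d_r\geq n-k+r-\frac{\Gamma}{r}\qquad\textrm{and}\qquad
d^\perp_s\geq k+s-\frac{\Gamma}{s}\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Set $\gamma:=2g+1+\log_qh$ and $j:=\lfloor\gamma/r\rfloor+1-r$,
so that $r(r+j)>\gamma$ and $k+j\geq 1$.
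It suffices to find $b$ and $\Lambda$ such that
\begin{equation}
\label{equ:goal}
\dim K_T<r\quad\textrm{whenever }|T|=k+j\,.
\end{equation}
Indeed, by (\ref{equ:dims}),
no $r$-dimensional subcode of the code in Lemma~\ref{lem:code} then vanishes on $k+j$ coordinates,
so $d_r\geq n-(k+j)+1=n-k+r-\lfloor\gamma/r\rfloor$.

Suppose first that $g+j<0$, and take $b:=0$.
If $|T|=k+j$, then $aP_0-P_T$ has degree $g-1-j\geq 2g$.
By (RR), $\dim K_T\leq\dim L_T=-j<r$.

Otherwise, take $b:=g+j$, and choose $\Lambda$ uniformly at random.
If $|T|=k+j$, then $aP_0-P_T$ has degree $2g-1$.
By (RR) and (\ref{equ:kernel}), $\dim L_T=g$ and $L_T\cap\ker\pi=0$.
Hence, $\dim V_T=g$, and $\dim K_T=\dim(V_T\cap\ker\Lambda)$ by~(\ref{equ:K}).
In particular, this dimension depends on $T$ only through~$V_T$.
By Lemmas~\ref{lem:random} and~\ref{lem:types},
the probability that (\ref{equ:goal}) fails is at most
\[
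hq^{2g-1}\cdot 4q^{-r(r+j)}<4hq^{2g-1-\gamma}=4q^{-2}\leq 1\,.
\]
A suitable map $\Lambda$ therefore exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $b:=g$, so that $a=k+2g-1$, and choose $\Lambda$ uniformly at random.
For $T\subseteq E$, write
\begin{align*}
j&:=|T|-k\,, & v&:=\dim V_T\,, & c&:=\dim K_T\,,\\
y&:=\dim(V_T\cap\ker\Lambda)\,, & z&:=\dim(L_T\cap\ker\pi)\,.
\end{align*}
Then $c=y+z$ by~(\ref{equ:K}).
The divisor $aP_0-P_T$ has degree $2g-1-j$,
and the divisor in (\ref{equ:kernel}) has degree $-1-j$.

Consider the inequality
\begin{equation}
\label{equ:good}
2y(y+g-v)\leq\Gamma\,,
\end{equation}
which depends on $T$ only through~$V_T$.
If it fails, then $y\geq y_0$,
where $y_0$ is the least positive integer with $2y_0(y_0+g-v)>\Gamma$.
By Lemma~\ref{lem:random}, this has probability less than $4q^{-\Gamma/2}$.
By Lemma~\ref{lem:types},
the probability that (\ref{equ:good}) fails for some $T$ with $|j|<2g$ is thus less than
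\[
4g\cdot hq^{2g-1}\cdot 4q^{-\Gamma/2}=q^{-1}\leq\tfrac12\,.
\]
Each nonzero functional on $\F_q^g$ annihilates the image of $\Lambda$ with probability $q^{-2g}$,
so $\Lambda$ fails to be surjective with probability less than $q^{-g}\leq\frac12$.
Hence, there is a surjective map $\Lambda$ for which (\ref{equ:good}) holds whenever $|j|<2g$.
Fix such a map, and let $C$ be the code given by Lemma~\ref{lem:code}.
For all $T\subseteq E$,
\[
0\leq k-\rho(T)\leq c\qquad\textrm{and}\qquad 0\leq|T|-\rho(T)\leq c+j\,.
\]
It therefore suffices to show that $c(c+j)\leq\Gamma$,
and it may be assumed that $c\geq1$ and $c+j\geq1$.

If $j\geq 2g$, then $L_T=0$ by (RR), so $c=0$.
If $j\leq-2g$, then (RR) gives $\dim L_T=g-j$ and $z=-j-g$, so $V_T=J$;
since $\Lambda$ is surjective, $y=g$ and $c+j=0$.
Both cases are excluded, so $|j|<2g$ and (\ref{equ:good}) holds.

Suppose that $0\leq j<2g$.
Then $z=0$ and $c=y$.
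By (C), $v\leq g-(j-1)/2$, so
\[
2(y+g-v)\geq 2c+j-1\geq c+j\,.
\]
Thus, $c(c+j)\leq 2y(y+g-v)\leq\Gamma$.

Suppose finally that $-2g<j<0$.
By (RR), $v+z=g-j$, so $c+j=y+g-v$.
By~(C) and the assumption $c+j\geq1$,
\[
z\leq(1-j)/2\leq c/2\,,
\]
so $c\leq 2y$.
Again, $c(c+j)\leq 2y(y+g-v)\leq\Gamma$.

This proves that $\beta(C)\leq\Gamma$,
and the bounds on the weights follow from Lemma~\ref{lem:beta}.
\end{proof}

\begin{remark}
\label{rem:BN}
{\rm For an algebraic-geometry code defined by a divisor $G$ with $2g-1\leq\deg G<n$,
the two factors in the definition of $\beta$ are $h^0(G-P_T)$ and $h^1(G-P_T)$.
On a general complex curve, $h^0(D)h^1(D)\leq g$ for every divisor~$D$,
by the Brill--Noether Theorem~\cite{GrHa80}; this explains the name.
A curve over $\F_q$ with that property would give $\beta\leq g$,
but curves with many rational points can be very far from having it.
Theorem~\ref{thm:all} requires no generality of the curve.}
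\end{remark}

\begin{example}
\label{exa:hermitian}
{\rm Let $q=\ell^2$, and let $\mathcal{X}$ be the Hermitian curve $y^\ell+y=x^{\ell+1}$,
with $P_0$ its point at infinity.
Here $n=\ell^3$ and $g=\ell(\ell-1)/2$.
By (\ref{equ:weil}) and Theorem~\ref{thm:all},
there are codes of length $n$ and of every dimension with
\[
\beta\leq(3+o(1))\,q\qquad(\ell\to\infty)\,.
\]
Compare this with the Hermitian code obtained by evaluating all of $L(mP_0)$, where $2g-1\leq m<n$.
Each line $x=\alpha$ cuts out $\ell$ affine rational points whose sum is equivalent to $\ell P_0$.
Some union $T$ of such sets therefore has $mP_0-P_T$ equivalent to $eP_0$, where $g-1-\ell<e\leq g-1$.
The pole orders at $P_0$ are generated by $\ell$ and $\ell+1$,
so $k-\rho(T)=\dim L(eP_0)=(1/8+o(1))\,q$.
Since $|T|\geq k$, the Hermitian code has $\beta\geq(1/64-o(1))\,q^2$.}
\end{example}

\section{Bounds for long codes, wiretap and erasure channels, and matrices}
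\label{sec:consequences}

Let $A(q)$ be Ihara's constant,
the upper limit of $N/g$ over curves over $\F_q$ with $N$ rational points and genus $g\to\infty$.
It is positive for every~$q$.
If $q$ is a square, then $A(q)=\sqrt{q}-1$ (see \cite{ihara81,TsVlZi82} and \cite[Chapter~7]{stichtenoth09}).
If $q=p^{2m+1}$ with $p$ prime and $m\geq1$, then $A(q)\geq p^m-1$ by~\cite{BBGS15}.
Thus, $A(q)\geq q^{1/3}-1$ whenever $q$ is not prime.
Set
\[
\kappa_q:=\frac{3+2\log_q(1+q^{-1/2})}{A(q)}\,.
\]
The first part of the next theorem contains the bound~(\ref{equ:new}).
\begin{theorem}
\label{thm:asymptotic}
Let $q$ be a prime power, and let $0<R<1$.
\begin{list}{}{\leftmargin=2.5em\labelwidth=2em\topsep=1.5mm\itemsep=1mm}
\item[\rm(i)] For every $r\geq1$, the pair $(R,\,1-R-\kappa_q/r)$ is $r$-achievable over~$\F_q$.
\item[\rm(ii)] There is a sequence of linear codes over $\F_q$ with $n\to\infty$, $k/n\to R$,
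and $\beta\leq(2\kappa_q+o(1))\,n$.
For every~$r$, this sequence achieves $(R,\,1-R-2\kappa_q/r)$
and the sequence of dual codes achieves $(1-R,\,R-2\kappa_q/r)$.
\end{list}
\end{theorem}
\begin{proof}
Choose curves with $g\to\infty$ and $N/g\to A(q)$,
and set $n:=N-1$ and $k:=\lfloor Rn\rfloor$.
By~(\ref{equ:weil}),
\[
2g+\log_qh\leq\bigl(3+2\log_q(1+q^{-1/2})\bigr)g=(\kappa_q+o(1))\,n\,.
\]
Apply Theorems~\ref{thm:single} and~\ref{thm:all}.
\end{proof}

\subsection{The Gilbert--Varshamov bound}
\label{sec:GV}

Define
\[
I_q:=\{\,\delta\in(0,1-1/q) \::\: H(\delta)+\delta\ln(1-1/q)>\kappa_q\ln q\}\,.
\]
Since $H$ is concave, $I_q$ is an open interval, possibly empty.
\begin{corollary}
\label{cor:GV}
For each $\delta\in I_q$ and every $r\geq1$,
there is an $r$-achievable pair $(R,\delta)$ whose rate strictly exceeds that in~{\rm(\ref{equ:GV})}.
The interval $I_q$ contains $\frac12$ for every square $q\geq961$,
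and its endpoints tend to $0$ and $1$ as $q\to\infty$ through prime powers that are not prime.
\end{corollary}
\begin{proof}
Let $\delta\in I_q$, and set $R:=1-\delta-\kappa_q/r$.
Since $\ln(1-q^{-r})\geq\ln(1-1/q)$,
the number $R$ exceeds the rate in (\ref{equ:GV}), which is positive.
Theorem~\ref{thm:asymptotic}(i) shows that $(R,\delta)$ is $r$-achievable.

For a square~$q$, the condition $\frac12\in I_q$ reads
\begin{equation}
\label{equ:threshold}
\frac{3\ln q+2\ln(1+q^{-1/2})}{\sqrt{q}-1}+\frac12\ln\frac{q}{q-1}<\ln2\,.
\end{equation}
The left side is decreasing for $q\geq961$,
and at $q=961$ it is less than $0.690<\ln 2$.
The last assertion holds because $A(q)\geq q^{1/3}-1$ implies that $\kappa_q\ln q\to0$.
\end{proof}

For squares $q\geq 79^2$, the inequality (\ref{equ:threshold}) remains true when its first term is doubled.
For these~$q$, the single sequence of Theorem~\ref{thm:asymptotic}(ii) with $R=\frac12$
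therefore has $r$th weights within $2\kappa_q/r$ of the Singleton bound for all $r$ at once,
and this is less than the loss in (\ref{equ:GV}) at $\delta=\frac12$.

\begin{example}
\label{exa:table}
{\rm Let $q=2^{16}$ and $\delta=\frac12$.
The loss $1-\delta-R$ in each of the three bounds, multiplied by $1000$ and rounded, is as follows:
\[
\begin{array}{l|ccccc}
 & r=1 & r=4 & r=16 & r=64 & r=256\\\hline
\textrm{(\ref{equ:GV})}  & 62.5 & 15.6 & 3.91 & 0.98 & 0.244\\
\textrm{(\ref{equ:TVZ})} & 3.92 & 3.92 & 3.92 & 3.92 & 3.92\\
\textrm{(\ref{equ:new})} & 11.8 & 2.94 & 0.74 & 0.18 & 0.046
\end{array}
\]
Thus, (\ref{equ:GV}) overtakes (\ref{equ:TVZ}) at $r=16$,
whereas (\ref{equ:new}) is better than both for all $r\geq4$.}
\end{example}

\subsection{An upper bound}
\label{sec:upper}

The bound (\ref{equ:GV}) coincides with the ordinary Gilbert--Varshamov bound over $\F_{q^r}$.
One might therefore hope for a loss of order $q^{-r/2}$, as in (\ref{equ:TVZ}) over that field.
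This is impossible.
To see why, it is enough to insert the Hamming bound
into the residual-code argument that underlies the generalized Griesmer bound
(cf.~\cite{CoLiZe94,HeKlLeYt95}).
\begin{proposition}
\label{prop:upper}
If $0<R<1$ and $(R,\delta)$ is $r$-achievable over $\F_q$, then
\[
1-R-\delta\geq\min\{1-R,\,Rq^{-5}\}\,\exp\bigl(-\sqrt{10\,r\ln q}\,\bigr)\,.
\]
\end{proposition}
\begin{proof}
Take a sequence of codes that achieves $(R,\delta)$, and set $d_0:=0$.
Pass to a subsequence along which the limits $\sigma_i:=1-R-\lim d_i/n$ exist for $i=0,\ldots,r$.
Then $\sigma_0=1-R$ and $\sigma_r\leq1-R-\delta$.

Let $i<r$, and puncture each code on a smallest support of an $i$-dimensional subcode.
Since $d_{i+1}>d_i$, the result is an $[n-d_i,k-i]$ code,
and its minimum distance is at least $d_{i+1}-d_i$.
Set $\eta:=\sigma_i-\sigma_{i+1}$ and $\lambda:=\ln q$.
The asymptotic Plotkin bound gives $\eta\leq(1-1/q)\sigma_i$, so
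\begin{equation}
\label{equ:plotkin}
\sigma_{i+1}\geq\sigma_i/q>0\,.
\end{equation}
The punctured code has length at least $k-i$.
Hence, the Hamming bound and the estimate $\binom{m}{t}\geq(m/t)^t$ give
\begin{equation}
\label{equ:hamming}
\tfrac12\,\eta\ln(2R/\eta)\leq\lambda\sigma_i\qquad\textrm{if }\eta>0\,.
\end{equation}

Set $x_i:=\ln(R/\sigma_i)$.
If $x_i<4\lambda$, then $x_{i+1}<5\lambda$ by~(\ref{equ:plotkin}).
If $x_i\geq4\lambda$, then (\ref{equ:hamming}) and $\eta\leq\sigma_i$
imply that $\eta/\sigma_i\leq2\lambda/x_i\leq\frac12$.
In that case, $x_{i+1}\leq x_i+4\lambda/x_i$, so
\[
x_{i+1}^2\leq x_i^2+8\lambda+1\leq x_i^2+10\lambda\,.
\]
By induction, $x_r\leq\sqrt{x_*^2+10\lambda r}\leq x_*+\sqrt{10\lambda r}$,
where $x_*:=\max\{x_0,5\lambda\}$.
The result follows since $\sigma_r=Re^{-x_r}$.
\end{proof}

\subsection{Wiretap and erasure channels}
\label{sec:channels}

In the scheme of Ozarow and Wyner,
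the secret is a uniformly distributed coset of a code~$C$,
and a uniformly random word of that coset is transmitted.
An eavesdropper who reads the coordinates in $T$
obtains $|T|-\rho(T)$ $q$-ary symbols of information on the secret \cite{OzWy84,wei91}.
Dually, if a codeword of $C$ is sent and only the coordinates in $T$ are received,
then the possible codewords form an affine space of dimension $k-\rho(T)$.
\begin{corollary}
\label{cor:channels}
Fix $\varepsilon>0$.
For the codes of Theorem~\ref{thm:asymptotic}{\rm(ii)},
any set of at most $k-\varepsilon n$ coordinates reveals
at most $2\kappa_q/\varepsilon+o(1)$ symbols of the secret.
Any set of at least $k+\varepsilon n$ coordinates determines a codeword
up to an affine space of dimension at most $2\kappa_q/\varepsilon+o(1)$.
\end{corollary}
\begin{proof}
In the first case, $k-\rho(T)\geq\varepsilon n$; in the second, $|T|-\rho(T)\geq\varepsilon n$.
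The other factor in the definition of $\beta$ is thus at most $\beta/(\varepsilon n)$.
\end{proof}
For square~$q$, the leakage is therefore $O(\log q/(\varepsilon\sqrt{q}))$ bits,
where random coding guarantees $O(1/\varepsilon)$ bits.

\subsection{Matrices}
\label{sec:matrices}

A matrix $[I\,|\,B]$ generates an MDS code exactly when all square submatrices of $B$ are nonsingular.
Theorem~\ref{thm:all} provides an approximation to this property for sizes far beyond~$q$.
\begin{corollary}
\label{cor:matrices}
With $n$, $k$, and $\Gamma$ as in Theorem~\ref{thm:all},
there is a $k\times(n-k)$ matrix $B$ over $\F_q$ such that
every $i\times j$ submatrix $B'$ satisfies
\[
(i-\operatorname{rank}B')(j-\operatorname{rank}B')\leq\Gamma\,.
\]
In particular, every square submatrix has corank at most $\sqrt{\Gamma}$.
\end{corollary}
\begin{proof}
After a permutation of coordinates, the code of Theorem~\ref{thm:all} has a generator matrix $[I\,|\,B]$.
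Let $T$ index the $j$ columns of $B$ that meet $B'$,
together with the $k-i$ columns of $I$ that correspond to the rows outside~$B'$.
Then $|T|=k-i+j$ and $\rho(T)=k-i+\operatorname{rank}B'$,
and the claim follows from $\beta\leq\Gamma$.
\end{proof}

\end{document}
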